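# Bounded probabilistic recursion schemes by undetermined coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago, Fiorillo and Pistone proved that bounded probabilistic higher-order recursion schemes have algebraic generating functions, and that almost-sure and positive almost-sure termination are decidable for them. We give a short elementary proof. Each non-terminal is written as a polynomial with unknown coefficients, and coefficients are compared in its rule. A step counter shows that the resulting finite system is correct. The only external result needed is Tarski's quantifier elimination.

## 1. Known results and what is new

For probabilistic higher-order recursion schemes, almost-sure termination (AST) is decidable at order 1 and undecidable from order 2 [KDG]. Li, Murawski and Ong [LMO] decided AST and positive almost-sure termination (PAST) for affine schemes of all orders, using the translation of [CM] into tree-stack automata.

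Dal Lago, Fiorillo and Pistone [DFP] proved algebraicity of the generating function, and decidability of AST and PAST, for two larger classes. In $\mathrm{PBHORS}^{<\infty}$, each argument is used a bounded number of times. In $\mathrm{PBHORS}^{\infty}$, certain arguments may be used without bound. Their proof, the only one I know, has five stages:

1. The weighted relational model and its adequacy theorem [LMMP] give an infinite system of equations.
2. A stability lemma, proved by a reducibility argument, cuts this down to a finite system.
3. A program transformation and a fixpoint-transfer lemma remove the unbounded arguments.
4. The Kuich–Salomaa elimination theorem gives algebraicity.
5. Tarski's theorem decides AST, and an algorithm for differentiating algebraic functions is added for PAST.

**What is new** is a proof that keeps only Tarski's theorem from this list. Right-hand sides of rules contain no abstraction, so no model of the λ-calculus is needed, and the finite system can be written down directly. Both classes are handled at once. The whole proof is in Sections 3 and 4.

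Two supplements follow, and the main proof uses neither. Section 5 obtains the companion statement of [DFP] about the series of the other non-terminals. Section 6 shows that a variance in the subtyping order printed in [DFP] must be corrected for the theorem to hold, and covers the corrected order.

**Credit.** Monomials as coordinates come from quantitative semantics [LMMP]. The ideas that grades bound degrees, and that unbounded arguments range over finitely many names, are from [DFP]. A linear probabilistic language is compiled to finite polynomial systems in [CMS]. Counting unfoldings is familiar from metric semantics [Esc], and the use of real arithmetic from [EKM, EY].

## 2. The theorem

**Types** are given by
$$A,B::=o^n\mid A\to_k B\qquad(n\ge1,\ k\in\mathbb N\cup\{\infty\}).$$
The arrow is written $!_kA\multimap B$ in [DFP], and $k$ is its *grade*. The types $o^n$ are *ground*, and $o=o^1$.

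**Terms** are built from a constant $e:o$, finitely many typed non-terminals, and variables, each of which has a type and a grade. The constructors are:

- $s\oplus_p t:o$, for $s,t:o$ and $p\in\mathbb Q\cap[0,1]$;
- $\langle t_1,\dots,t_n\rangle:o^n$ for $t_i:o$, and $\pi_it:o$ for $t:o^n$, where $n\ge2$;
- $ts:B$, for $t:A\to_kB$ and $s:A$. If $k=\infty$, then $s$ must be a non-terminal or a variable of grade $\infty$.

For a variable $x$ of finite grade, define its *use count* by $|x|_x=1$, by $|t|_x=0$ for other atoms $t$, and by
$$|s\oplus_pt|_x=\max(|s|_x,|t|_x),\qquad |\langle t_1,\dots,t_n\rangle|_x=\max_i|t_i|_x,$$
$$|\pi_it|_x=|t|_x,\qquad |ts|_x=|t|_x+k|s|_x\quad\text{for }t:A\to_kB .$$
Throughout, $\infty\cdot0=0$.

A **bounded scheme** has a start symbol $S:o$ and, for each non-terminal $L:A_1\to_{k_1}\cdots\to_{k_{r-1}} A_r\to_{k_r}o^n$, one rule
$$Lx_1\dots x_r=t_L .$$
Here $x_i$ has type $A_i$ and grade $k_i$, the term $t_L:o^n$ contains no other variables, and
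$$|t_L|_{x_i}\le k_i\quad\text{whenever }k_i<\infty. \tag{B}$$

Use counts restate the typing rules of [DFP]. Their variable axiom requires a grade at least 1, their application rule forms the context $\Delta+k\Delta'$, and their rules for choices, tuples and projections keep one shared context. So a judgement for $t$ with $x:_kA$ in its context implies $|t|_x\le k$. Their rule for infinite grades is our restriction on $s$. Thus every $\mathrm{PBHORS}^{<\infty}$ and every closed $\mathrm{PBHORS}^{\infty}$ is a bounded scheme (for subtyping, see Section 6). Unlike [DFP], we also allow $\infty$ inside argument types.

A **program** is a closed term of type $o$. Every program other than $e$ matches exactly one row of this table, which lists its weighted steps.

| Program | Steps to | Weight |
|---|---|---|
| $s\oplus_pt$ | $s$ or $t$ | $pz$ or $(1-p)z$, respectively |
| $\pi_i\langle t_1,\dots,t_n\rangle$ | $t_i$ | $1$ |
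| $L\vec s$ | $t_L[\vec s/\vec x]$ | $1$ |
| $\pi_i(L\vec s)$ | $\pi_i(t_L[\vec s/\vec x])$ | $1$ |

The results are again programs, since variables of grade $\infty$ are replaced by non-terminals. A divergent term $\Omega$ is given by the rule $\Omega=\Omega$.

The weight of a run is the product of the weights of its steps. The **generating function** $a(z)=\sum_na_nz^n$ is the total weight of the runs from $S$ to $e$. So $a_n$ is the probability of terminating after exactly $n$ choices. Put
$$\mathbb P=a(1)\le 1,\qquad \mathbb E=\sum_n na_n .$$
AST means $\mathbb P=1$. PAST means $\mathbb E<\infty$, usually required together with AST. We decide the two conditions separately.

> **Theorem 1.** From a bounded scheme one can compute a finite system of fixpoint equations, polynomial over $\mathbb Q_{\ge0}[z]$, whose least solution in $[0,\infty][[z]]$ has $a(z)$ as a component. The series $a(z)$ is algebraic over $\mathbb Q(z)$, and $\mathbb P$ is an algebraic number. It is decidable whether $\mathbb P=1$ and whether $\mathbb E<\infty$.

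## 3. The finite system

### Terms as polynomials

Give each type a finite set of coordinates:
$$I(o^n)=\{1,\dots,n\},\qquad I(A\to_kB)=M_k(A)\times I(B).$$
For finite $k$, the set $M_k(A)$ consists of the monomials of total degree at most $k$ in indeterminates indexed by $I(A)$. The set $M_\infty(A)$ consists of the non-terminals of type $A$.

A *vector of type $A$* is a family indexed by $I(A)$. A vector $f$ of type $A\to_kB$ lists the coefficients of a polynomial map if $k$ is finite, and is a lookup table if $k=\infty$. We apply it accordingly, to a vector $b$ of type $A$ or to $N\in M_\infty(A)$:
$$(f\cdot b)_j=\sum_{m\in M_k(A)}f_{m,j}\,m(b),\qquad\qquad (f\cdot N)_j=f_{N,j}. \tag{1}$$

Take vectors of fresh indeterminates, of the appropriate types: $Y_L$ for each non-terminal $L$, and $X_x$ for each variable $x$ of finite grade. One more indeterminate, $u$, will count all steps.

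To each term $t:A$ without variables of grade $\infty$, assign a vector $[t]$ of type $A$, with entries in $\mathbb Q_{\ge0}[z,u,X,Y]$:
$$[e]=1,\qquad[x]=X_x,\qquad[L]=Y_L,$$
$$[s\oplus_pt]=uz\bigl(p[s]+(1-p)[t]\bigr),\qquad[\langle t_1,\dots,t_n\rangle]_i=[t_i],\qquad[\pi_it]=u[t]_i,$$
$$[ts]=[t]\cdot[s]\ \ \text{(finite grade)},\qquad[tN]=[t]\cdot N\ \ \text{(grade }\infty).$$

Terms have no binders, and a variable of finite grade is never the argument of an arrow of grade $\infty$. Hence substituting terms $s_i$ for variables $x_i$ in $t$ just substitutes $[s_i]$ for $X_{x_i}$ in $[t]$.

**Lemma 1.** The entries of $[t]$ have total degree at most $|t|_x$ in $X_x$.

*Proof.* Induct on $t$. For an application of finite grade $k$, each summand $[t]_{m,j}\,m([s])$ has degree at most $|t|_x+k|s|_x$, because $\deg m\le k$. Atoms are immediate. The other constructors only select entries or take linear combinations of them. ∎

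### Comparing coefficients

Fix a rule $L\vec x=t_L$. For each $i$ with $k_i=\infty$, choose $m_i\in M_\infty(A_i)$, and let $\gamma$ substitute these non-terminals for the corresponding $x_i$. Then
$$[(L\vec x)\gamma]_j=\sum Y_{L,\vec m,j}\prod_{k_i<\infty}m_i(X_{x_i}),\qquad
[t_L\gamma]_j=\sum F_{L,\vec m,j}\prod_{k_i<\infty}m_i(X_{x_i}). \tag{2}$$
Here $\vec m=(m_1,\dots,m_r)$, and both sums range over the choices of $m_i\in M_{k_i}(A_i)$ for the finite $k_i$.

The first identity is (1), applied $r$ times. The second defines polynomials $F_{L,\vec m,j}\in\mathbb Q_{\ge0}[z,u,Y]$: by Lemma 1 and (B), no other monomials in $X$ occur. This is the only place where (B) is used.

Letting $L$, $\gamma$ and $j$ vary gives one computable polynomial for each unknown. Our finite system is
$$Y=u\,F(z,u,Y).$$

To solve it, put $y^{(0)}=0$ and $y^{(n+1)}=uF(z,u,y^{(n)})$. This sequence increases coefficientwise. The factor $u$ gives $y^{(n+1)}\equiv y^{(n)}\pmod{u^n}$ by induction. So the sequence converges to a solution $y$ with entries in $\mathbb Q_{\ge0}[z][[u]]$.

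Let $v(t)$ be $[t]$ evaluated at $Y=y$. Substituting arguments in (2), for a full application $L\vec s$, gives
$$v(L\vec s)=u\,v\bigl(t_L[\vec s/\vec x]\bigr). \tag{3}$$

*Example.* Take $W:o\to_1o$ with the rule $Wx=W(Wx)\oplus_{1/2}x$. Writing $[Wx]=W_0+W_1X$, we get $[W(Wx)]=W_0+W_0W_1+W_1^2X$. The equations are
$$W_0=\tfrac12u^2z\,(W_0+W_0W_1),\qquad W_1=\tfrac12u^2z\,(W_1^2+1).$$

### Correctness

**Lemma 2.** For every program $t$, the coefficient of $u^n$ in $v(t)$ is the total weight of the $n$-step runs from $t$ to $e$.

*Proof.* We have $v(e)=1$. For $t\ne e$,
$$v(t)=u\sum_{\text{steps }t\to t'}\operatorname{weight}(t\to t')\,v(t').$$
This holds by the definition of $[t]$ for the first two rows of the table, and by (3) for the last two. Induct on $n$. ∎

**Lemma 3.** The series $a(z)$ is the $S$-component of the least solution of $Y=F(z,1,Y)$ in $[0,\infty][[z]]$. For each real $z\in[0,1]$, the same holds in $[0,\infty]$.

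*Proof.* Set $u=1$, and in the second case also give $z$ its value. This is a semiring homomorphism, and by monotone convergence it preserves increasing limits. So it sends $y$ to a solution that is the supremum of the iterates of $F(z,1,\cdot)$ from $0$. By monotonicity, these iterates lie below every solution. By Lemma 2, the homomorphism sends $y_S=v(S)$ to $a(z)$. ∎

## 4. Algebraicity and decidability

We use **Tarski's theorem** [Tar]: every first-order formula over $(\mathbb R,+,\cdot,\le)$ with rational constants can be effectively converted to an equivalent quantifier-free formula with rational constants. In particular, the truth of sentences is decidable.

Coding $\infty$ as $-1$ makes $[0,\infty]$, with its sum, product and order, definable in the reals. By Lemma 3, the graph
$$\Gamma=\{(z,a(z)):0\le z\le1\}$$
is then defined by a computable formula in $(z,q)$: "$0\le z\le 1$, and $q$ is the least value of $Y_S$ among the solutions of $Y=F(z,1,Y)$ in $[0,\infty]$."

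**Algebraicity.** Let $P$ be the product of the nonzero polynomials in a quantifier-free definition of $\Gamma$. Suppose $P$ were nonzero at a point of $\Gamma$. All these polynomials would have constant sign near that point, so $\Gamma$ would contain a disc, which a graph cannot. Hence $P(z,a(z))=0$ on $[0,1]$, and therefore as a power series. The same argument for the definable one-point set $\{a(1)\}$ shows that $\mathbb P$ is algebraic.

**AST** is the sentence $(1,1)\in\Gamma$.

**PAST.** For $0\le z<1$,
$$\frac{a(1)-a(z)}{1-z}=\sum_{n\geq 1}a_n(1+z+\dots+z^{n-1}),$$
and this increases to $\mathbb E$ as $z\to1$. So $\mathbb E<\infty$ is the sentence
$$\exists c\ \forall z\in[0,1]:\quad a(1)-a(z)\le c\,(1-z).$$

This proves Theorem 1. ∎

## 5. Supplement: other non-terminals and open parameters

In [DFP], algebraicity is also stated for a series $a_L$ attached to each non-terminal. That series is defined through the relational model, so we now compare the model with our construction.

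As in [DFP], assume that all argument types are *finitary*, meaning that they do not contain $\infty$. Allow finitely many *parameters*. A parameter $w$ is a constant of finitary type that has no rule and may be used wherever a non-terminal may. Include the parameters in $M_\infty$, and let $[w]=X_w$ be a vector of indeterminates. The construction of $F$, $y$ and $v$, identity (3), and the minimality argument of Lemma 3 are unchanged, with the $X_w$ treated like $z$.

The relational model follows the recipe of Section 3 without bounds. Every arrow, whatever its grade, uses *all* monomials and is applied by the first formula in (1). Coefficients lie in $[0,\infty]$. The non-terminals denote the least solution of the resulting infinite system. We keep the factors $u$; setting $u=1$ removes them, as in Lemma 3.

For finitary $A$, the relational coordinates include $I(A)$. Let $\hat v(t)$ be the relational denotation of $t$ when every variable or parameter of type $A$ has its coordinates outside $I(A)$ set to zero. With fresh parameters $w_i$, put
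$$a_L=\hat v(Lw_1\dots w_r)\big|_{u=1}.$$
The restriction to finitely many coordinates is necessary. Without it, even $Lfx=fx$ gives $\sum_nf_nx^n$, which depends on infinitely many indeterminates and so is not algebraic.

> **Theorem 2.** Each entry of $a_L$ is a component of the least solution of a finite polynomial fixpoint system over $\mathbb Q_{\ge0}[z,X]$, and is algebraic over $\mathbb Q(z,X)$. Here $X$ lists the coordinates of the parameters.

*Proof.* We claim that $\hat v(t)$ and $v(t)$ agree on $I(A)$, for every term $t$ of finitary type $A$ whose variables have finite grades and finitary types. We prove this modulo $u^n$ by induction on $n$, the case $n=0$ being trivial. For fixed $n$, we induct on the size of the η-long form of $t$.

- If $t$ has arrow type, apply the hypothesis to $tx$ with $x$ fresh, and compare coefficients in $X_x$.
- If $t$ is $e$, a choice, a tuple or a projection, both sides are computed from the subterms by the same formula.
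- If $t=h\vec s$ is ground and $h$ is a variable or parameter, both sides are the same polynomial in $X_h$ and the $I$-coordinates of the $s_i$, because the other coordinates of $h$ vanish. Apply the hypothesis to the $s_i$.
- If $t=L\vec s$ is ground, both sides satisfy (3). Apply the hypothesis modulo $u^{n-1}$ to $t_L[\vec s/\vec x]$.

Hence $a_L$ is $[Lw_1\dots w_r]$, evaluated at $u=1$ and at the least solution of our finite system. Adding one equation for each entry proves the first assertion.

For the second, it suffices to show that $a_L$ converges on a box $0\le z,X\le\varepsilon$, with $\varepsilon>0$ rational. The algebraicity argument of Section 4 then applies to its graph over that box.

We use an idea from [DE]. Fix $u=1$ and $z\in[0,1]$. Call a nonnegative real vector of ground type *tame* if its entries are at most 1. Call one of arrow type tame if it sends every tame argument (every element of $M_\infty$, for grade $\infty$) to a tame result.

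By induction on finitary types, the tame vectors form a bounded set containing all sufficiently small nonnegative vectors. Indeed, applying a tame $f$ to a fixed small positive vector bounds the entries of $f$. Conversely, a small $f$ maps the bounded set of tame arguments to small vectors.

Give the parameters small, hence tame, values. All term constructors preserve tameness, so by (2) the map $F$ does too. Its iterates from $0$ are therefore tame, and $[Lw_1\dots w_r]\le1$ at each of them. In the limit, $a_L\le1$. ∎

## 6. Supplement: subtyping

In [DFP], the derived type of a rule need only be below its declared type, in an order $\sqsubseteq$. This lets a rule use an argument fewer times than declared, which (B) already allows. As printed in the arXiv version, however, $\sqsubseteq$ is also *covariant* in argument types. Taken literally, that clause makes the algebraicity theorem false.

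**Counterexample.** Put $\tau=o\to_1o$ and $\theta_k=\tau\to_k\tau$. Declare $T:\theta_2$, $C:\theta_2\to_1\theta_1$, $L:\theta_1$ and $B:\tau$, with the rules
$$Tfx=f(fx),\qquad Cgfx=gfx,\qquad Bx=x\oplus_{1/2}x,$$
$$Lfx=fx\oplus_{1/2}L(CTf)x,\qquad S=LBe .$$
The rule for $C$ has type $\theta_1\to_1\theta_1$, which the covariant order places below its declared type. All other rules have their declared types. But
$$a(z)=\sum_{n\ge0}2^{-n-1}z^{2^n+n+1}.$$
By Hadamard's gap theorem, the unit circle is a natural boundary of this series, so it is not algebraic.

Argument types should therefore be either fixed, as in Section 2, or compared contravariantly. Our proof also covers the second, more generous reading.

**Contravariant subtyping.** On finitary types, let $o^n\le o^n$, and let
$$(A\to_kB)\le(A'\to_hB')\quad\text{if}\quad k\le h,\quad A'\le A,\quad B\le B'.$$
Allow a term to be cast to a supertype, with no effect on use counts or runs. Interpret a cast by the map $c$ that is the identity on ground types and otherwise satisfies
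$$c(f)\cdot b=c\bigl(f\cdot c(b)\bigr). \tag{4}$$
By induction on types, the right side has degree at most $k\le h$ in $b$. So (4) defines $c$, as a linear map with coefficients in $\mathbb N$.

For grade $\infty$, let $M_\infty(A)$ also contain the non-terminals and parameters whose types are below $A$. Ignore casts on such arguments, and let $\gamma$ insert the cast to $A_i$.

Linear maps do not raise degrees, so Lemma 1 and (2) still hold. Equation (4) moves casts from the head of a ground application to its arguments without changing its value. After this move, the case analyses in Lemma 2 and Theorem 2 apply as written, with sizes measured ignoring casts. Nothing else changes.

## References

- **[CM]** P. Clairambault, A. S. Murawski. On the expressivity of linear recursion schemes. MFCS 2019.
- **[CMS]** D. Chiang, C. McDonald, C. Shan. Exact recursive probabilistic programming. *Proc. ACM Program. Lang.* 7 (OOPSLA1), article 98, 2023.
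- **[DE]** V. Danos, T. Ehrhard. Probabilistic coherence spaces as a model of higher-order probabilistic computation. *Information and Computation* 209, 2011.
- **[DFP]** U. Dal Lago, G. Fiorillo, P. Pistone. On higher-order probabilistic verification via the weighted relational model of linear logic. LICS 2026, LIPIcs 380, article 34. We follow the version arXiv:2604.27986, Sections 6 and 7.
- **[EKM]** J. Esparza, A. Kučera, R. Mayr. Model checking probabilistic pushdown automata. LICS 2004.
- **[Esc]** M. Escardó. A metric model of PCF. Workshop on Realizability Semantics and Applications, 1999.
- **[EY]** K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56, 2009.
- **[KDG]** N. Kobayashi, U. Dal Lago, C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *Logical Methods in Computer Science* 16(4), 2020.
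- **[LMMP]** J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. LICS 2013.
- **[LMO]** G. Li, A. S. Murawski, C.-H. L. Ong. Probabilistic verification beyond context-freeness. LICS 2022.
- **[Tar]** A. Tarski. *A Decision Method for Elementary Algebra and Geometry.* University of California Press, 1951.
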